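\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\oi}{[0,1]}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\dec}{dec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bimodal systems and substitutions with one implication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bimodal system multiplies its state by one of two matrices, according to the side of a hyperplane on which the state lies. Blondel and Tsitsiklis asked in 1999 whether one can decide if all orbits of such a system converge to the origin. We show that one cannot, even in a fixed dimension. The problem is $\Pi^1_1$-complete in general, and $\Sigma^0_1$-complete for continuous systems. The second statement holds already for the recurrences $y_t=\max(0,a_1y_{t-1}+\cdots+a_ny_{t-n})$ with integer coefficients, which are dual to substitutions in product logic containing a single implication.
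\end{abstract}

\keywords{piecewise-linear system, stability, undecidability, substitution, product logic}

\maketitle

\section{Preliminaries}

All our dynamical systems evolve in discrete time. We write $\land$ and $\lor$ for minimum and maximum, and $z^+$ for $z\lor0$; on vectors these operations act coordinatewise. The norm is always the sup norm, and $\Rbb_+=[0,\infty)$.

Two rational $n\times n$ matrices $A_0,A_1$ and a rational linear form $c$ on $\Rbb^n$ determine the \newword{bimodal system}
$$
f(x)=\begin{cases}
A_1x, & \text{if $c(x)\ge0$;}\\
A_0x, & \text{if $c(x)<0$.}
\end{cases}
$$
We call $f$ \newword{stable} if all its orbits converge to $0$. One may require Lyapunov stability as well; by Remark~\ref{final}(1) this does not affect our results.

\begin{example}\label{examples}
\begin{enumerate}
\item If $A_0=A_1$ the system is linear, and stability is decided by the Schur--Cohn criterion.
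\item For $c\ne0$, the map $f$ is continuous iff $f(x)=A_0x+c(x)^+b$ for some vector $b$. These maps are the first-order models of a continuous piecewise-smooth map at a fixed point lying on a switching surface~\cite{Simpson}.
\item Given $a\in\Qbb^n$, the recurrence
\begin{equation}\tag{R}
y_t=(a_1y_{t-1}+\cdots+a_ny_{t-n})^+
\end{equation}
is a continuous bimodal system with state $(y_{t-1},\ldots,y_{t-n})$. Here $A_1$ is a companion matrix and $A_0$ is the nilpotent shift.
\item Falsum-free product logic has truth values in $(0,1]$, and its connectives are the product and the implication $\alpha\to\beta=1\land(\beta/\alpha)$. Taking negative logarithms, we let a substitution over $n$ variables act on valuations as a continuous, piecewise-linear, homogeneous selfmap of $\Rbb_+^n$~\cite[\S4]{Panti}. For $a\in\Zbb^n$, the recurrence (R) is the action of
$$
x_1\mapsto\Bigl(\prod_{a_i<0}x_i^{-a_i}\to\prod_{a_i>0}x_i^{a_i}\Bigr),
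\qquad x_{i+1}\mapsto x_i,
$$
in which the implication occurs once. Stability means that iteration drives every valuation towards the one in which all variables are true.
\end{enumerate}
\end{example}

We use the arithmetical and analytical hierarchies as in~\cite{Rogers}; completeness always refers to many-one reductions. Convergence of the orbit of $x$ is an arithmetical property of $x$, so stability is a $\Pi^1_1$ property of $(A_0,A_1,c)$. For continuous systems a standard compactness argument gives much more.

\begin{proposition}\label{upper}
For a continuous bimodal system $f$ the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is stable;
\item[(ii)] there are $C>0$ and $0<\theta<1$ such that $\norm{f^t(x)}\le C\theta^t\norm{x}$ for all $x$ and $t$;
\item[(iii)] there is $k\ge1$ such that $\norm{f^k(x)}\le\norm{x}/2$ for all $x$.
\end{itemize}
In particular, stability of continuous bimodal systems is $\Sigma^0_1$.
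\end{proposition}
\begin{proof}
Choose $\Lambda\ge1$ with $\norm{f(x)}\le\Lambda\norm{x}$ for all $x$, and assume (i). Each unit vector has a neighborhood on which some iterate of $f$ has norm $<1/2$. By compactness and homogeneity there is $k$ such that every orbit loses half of its norm within $k$ steps. Hence $\norm{f^t(x)}\le\Lambda^k2^{-\lfloor t/k\rfloor}\norm{x}$, which gives (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are immediate. For a given $k$, the inequality in (iii) is a sentence in the decidable theory of the ordered field $\Rbb$.
\end{proof}

Blondel and Tsitsiklis proved in~\cite{BT1} that stability of bimodal systems is NP-hard, and its decidability is one of the three open problems they proposed in~\cite{BT2}. Undecidability was subsequently proved for classes in which the number of pieces is unbounded: piecewise-affine maps of the plane~\cite{BBKPT}, continuous piecewise-affine maps of $\Rbb^3$, and linear systems in which every coordinate saturates~\cite{BBKT}. Recent results in the same vein concern linear model predictive control~\cite{Lofberg}, homogeneous polynomial vector fields~\cite{SLL}, and rectified Hawkes processes~\cite{BaeumerKresin}. To my knowledge, NP-hardness has remained the best lower bound for systems with two pieces. We determine the exact degree of the problem.

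\begin{theorem}\label{main}
There exists $n_0$ such that the following hold for every fixed $n\ge n_0$.
\begin{enumerate}
\item Stability of bimodal systems on $\Rbb^n$ is $\Pi^1_1$-complete.
\item Stability of continuous bimodal systems on $\Rbb^n$ is $\Sigma^0_1$-complete. It remains so for the recurrences \textup{(R)} with $a\in\Zbb^n$.
\item It is undecidable, given $a\in\Qbb^n$, whether all solutions of the saturated recurrence $y_t=1\land(a_1y_{t-1}+\cdots+a_ny_{t-n})^+$ converge to $0$.
\end{enumerate}
\end{theorem}

It is enough to prove each statement for one value of $n$, since we can always add zero coefficients, or coordinates that are mapped to $0$.

Panti~\cite{Panti} studies substitutions through the dynamics of their dual maps, and relates \L ukasiewicz logic to product logic by seeing the cube as a section of a cone. We use a similar passage to turn a computation on the cube into a homogeneous map, whose radial coordinate records whether the computation is still running. In the continuous case this map is a substitution, and we then rewrite it until one implication is left. The rewriting, Theorem~\ref{folding}, is the main step. Its difficulty is that stability concerns all initial conditions, including those that encode nothing.

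\section{Stack machines acting on cubes}

We need two classical facts. A Turing machine is \newword{immortal} if it runs forever from some configuration, the state and the contents of the whole tape being arbitrary; otherwise it is \newword{mortal}. A \newword{tree} is a set of finite sequences of natural numbers which is closed under prefixes.
\begin{itemize}
\item[(F1)] The halting problem reduces to mortality of Turing machines~\cite{Hooper}; see also~\cite{KariOllinger}.
\item[(F2)] For every $\Pi^1_1$ set $X$ one can compute, from a number $e$, a program deciding membership in a tree that has no infinite branch iff $e\in X$~\cite[Chapter~16]{Rogers}.
\end{itemize}

\begin{definition}
A \newword{box} is a product of intervals with rational endpoints; the intervals may be degenerate, and need not be closed. A \newword{box map} consists of finitely many pairwise disjoint boxes $Z_j\subseteq\oi^r$ and rational affine maps $F_j$ with $F_j[Z_j]\subseteq\oi^r$. It acts as $F_j$ on $Z_j$, and is undefined elsewhere. It is \newword{immortal} if some point can be iterated forever, and \newword{mortal} otherwise.
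\end{definition}

Our box maps come from \newword{stack machines}. Such a machine has finitely many states, one of which is initial, and finitely many stacks, each holding an infinite binary sequence. It also has a parameter $\pi$, which is an eventually zero sequence. At most one instruction applies to each combination of a state and of top bits, and the machine halts if none does. An instruction sets the new state and, for each stack, leaves it alone, pops it, pushes a bit on it, or overwrites it with $0^\infty$ or with $\pi$. A \newword{round} is the part of a computation between two consecutive visits to the initial state.

We use the encoding of~\cite{Moore}, \cite{KCG}. Represent the states by distinct rationals in $\oi$, and the sequence $b_1b_2\cdots$ by $\enc(b_1b_2\cdots)=\sum_i2b_i3^{-i}$. The top bits $0$ and $1$ correspond to the intervals $[0,1/3]$ and $[2/3,1]$, so each instruction has a closed box as its domain. Popping $b$ is the map $\xi\mapsto3\xi-2b$, pushing $b$ is its inverse, and overwriting is a rational constant. We thus get a box map, whose boxes do not depend on $\pi$, and $\enc$ sends computations to orbits.

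In the other direction, define $\dec(\xi)$ to be $0\dec(3\xi)$ on $[0,1/3]$, to be $1\dec(3\xi-2)$ on $[2/3,1]$, and to be $0^\infty$ on $(1/3,2/3)$. Then $\dec$ is a left inverse of $\enc$, and commutes with every instruction on the box of that instruction. Hence $\dec$ sends orbits to computations.

The point of the next proposition is that the boxes are fixed once and for all. The use of recurrent states in its second part goes back to Harel~\cite{Harel}.

\begin{proposition}\label{boxes}
\begin{enumerate}
\item There is a family of closed boxes on which one can compute, from a Turing machine $\Mcal$, a box map that is immortal iff $\Mcal$ is.
\item There is a family of boxes on which one can compute, from a program deciding a tree, a box map that is immortal iff the tree has an infinite branch.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we use one fixed stack machine, with two data stacks and enough work stacks for universal computation. The first instruction of a round overwrites all work stacks, putting on one of them the description $\pi$ of $\Mcal$, or of the given program. Only the data stacks carry information from a round to the next.

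(1) Choose $k$ and surjections from $\{0,1\}^k$ onto the states and onto the tape symbols of $\Mcal$, and include them in $\pi$. We read the data stacks in blocks of $k$ bits. The first stack lists the symbols to the left of the head. The second lists the state, the scanned symbol, and the symbols to its right. Thus every pair of sequences represents a configuration, and every configuration is represented. In a round the machine pops one block from the first stack and two from the second, and consults $\pi$. It halts if $\Mcal$ does; otherwise it pushes back three blocks so as to represent the next configuration. It takes no other notice of the data stacks. By trying all values of the three blocks we can therefore compute a bound $N$ for the length of a round.

Add a coordinate $w$, and multiply every box by $[0,1/2]$. Let the instructions that enter the initial state set $w$ to $0$, and let all the others increase it by $1/(2N)$. An infinite orbit must reach the initial state, and from then on it decodes to an infinite computation of $\Mcal$. Conversely, such a computation, started at the beginning of a round with $w=0$, yields an infinite orbit.

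(2) The binary words ending in $1$ correspond to the nonempty finite sequences of natural numbers, via $0^{n_1}1\cdots0^{n_k}1\leftrightarrow(n_1,\ldots,n_k)$. The second data stack stores a word $b_1\cdots b_l$ in the form $1b_1\cdots1b_l0$. In a round the machine pops this word, and extends it with bits popped from the first stack, up to and including the first $1$. It halts if the extended word is not in the tree, and stores it back otherwise. Either reading may go on forever, in which case the round is never completed. Successive rounds produce longer and longer nodes of the tree, each extending the previous one. So a computation with infinitely many rounds gives an infinite branch. Conversely, an infinite branch written on the first stack, with the empty word on the second, gives such a computation.

Again add a coordinate $w$. Multiply every box by $(0,1/3]$, with the action $w\mapsto3w$. For the boxes belonging to the initial state, include also the product with $[2/3,1]$, with the action $w\mapsto3w-2$. Along an infinite orbit $w$ leaves $(0,1/3]$ infinitely often, so there are infinitely many rounds. Conversely, given a computation with infinitely many rounds, start from $w=\enc(b_1b_2\cdots)$, where $b_t=1$ iff the $t$th state of the computation is the initial one. Then $w$ never vanishes, and the orbit is infinite.
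\end{proof}

We identify the cube with the section $u=1$ of a cone in $\Rbb^r\times\Rbb$, and write $\widehat F_j(x,u)$ for the linear map that equals $uF_j(x/u)$ when $u\ne0$.

\section{Discontinuous systems}\label{discontinuous}

In this section we prove Theorem~\ref{main}(1). Take a box map as in Proposition~\ref{boxes}(2), and define a selfmap $H$ of $V=\Rbb^r\times\Rbb$ by
$$
H(x,u)=\begin{cases}
\bigl(\widehat F_j(x,u),u\bigr), & \text{if $u>0$ and $x\in uZ_j$;}\\
0, & \text{otherwise.}
\end{cases}
$$
Clearly $\norm{H(v)}\le\norm{v}$. If the box map is mortal then every orbit of $H$ reaches $0$; if not, some orbit has $u=1$ forever.

Let $\ell_1,\ldots,\ell_q$ be the linear forms $\pm(x_i-\alpha u)$, where $\alpha$ ranges over the endpoints occurring in the boxes. The \newword{pattern} of $v\in V$ is the vector $\varepsilon\in\{0,1\}^q$ with $\varepsilon_i=1$ iff $\ell_i(v)\ge0$. When $u>0$, the pattern tells which box, if any, contains $x/u$. We can thus compute matrices $H_\varepsilon$ such that $H(v)=H_\varepsilon v$ whenever $u>0$ and $v$ has pattern $\varepsilon$.

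\begin{lemma}\label{code}
One can compute a bimodal system $f$, on a space of fixed dimension containing $V$, and an integer $L$ such that:
\begin{itemize}
\item[(a)] $f^L$ agrees with $H$ on $V$;
\item[(b)] every orbit of $f$ meets $V$ within $2L$ steps.
\end{itemize}
\end{lemma}
\begin{proof}
We perform the $q$ tests one at a time, and synchronize by means of a comma-free code~\cite{GGW}. To each $\varepsilon$ associate the codeword
$$
\omega(\varepsilon)=001\,\varepsilon_11\,\varepsilon_21\cdots\varepsilon_q1,
$$
of length $L=2q+3$. In a concatenation of codewords, $00$ occurs exactly at the beginning of each codeword. The state space is the direct sum of copies $V_s$ of $V$, one for each proper prefix $s$ of a codeword; we identify $V$ with the copy indexed by the empty word. For $b\in\{0,1\}$, let $A_b$ act on $V_s$ as follows:
\begin{itemize}
\item it maps $V_s$ identically onto $V_{sb}$, if $sb$ is a proper prefix;
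\item it maps $V_s$ to $V$ by $H_\varepsilon$, if $sb=\omega(\varepsilon)$;
\item it vanishes on $V_s$ in all other cases.
\end{itemize}
The restriction of $c$ to $V_s$ is $-u$ if $s$ has length $0$ or $1$, is $\ell_i$ if $s$ has length $2i+1$ with $i\ge1$, and is zero otherwise.

A vector $v\in V$ with $u\le0$ selects $A_1$, which sends it to $0=H(v)$. If $u>0$ and $v$ has pattern $\varepsilon$, then the next $L$ matrices are selected according to $\omega(\varepsilon)$, and $v$ is sent to $H_\varepsilon v$. This proves (a).

Consider now any $x$ with $f^{L+1}(x)\ne0$. Some summand $V_s$ is not annihilated by the product of the first $L+1$ selected matrices. Their indices therefore spell a factor of length $L+1$ of a concatenation of codewords, and such a factor contains $00$. The range of $A_0A_0$ is $V_{00}$, so the orbit meets $V_{00}$ within $L+1$ steps. From there it reaches $V$ in $L-2$ further steps, whence (b).
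\end{proof}

By the lemma, $f$ is stable iff the box map is mortal, that is, iff the tree has no infinite branch. Theorem~\ref{main}(1) now follows from (F2).

\section{Product logic and circuits}

The system in Lemma~\ref{code} is discontinuous. A continuous one must have $A_1-A_0$ of rank at most one, and requires a different construction. For the rest of the paper we fix a Turing machine $\Mcal$ and the box map of Proposition~\ref{boxes}(1).

We first lift the box map continuously to the cone. Following an idea in~\cite{BBKT}, we use an extra coordinate to keep track of errors. For $(x,u,e)\in\Rbb_+^r\times\Rbb_+\times\Rbb_+$, put $\bar x=x\land(u,\ldots,u)$. If $Z_j=\prod_i[\alpha_{ji},\beta_{ji}]$, let
$$
\delta_j=\sum_i\bigl((\alpha_{ji}u-\bar x_i)^++(\bar x_i-\beta_{ji}u)^+\bigr)
$$
be the $\ell^1$ distance from $\bar x$ to $uZ_j$, and let $\delta=\bigwedge_j\delta_j$. The boxes, being closed and disjoint, are at mutual $\ell^1$ distance at least some $\eta>0$. Choose an integer $K$ such that $K\eta$ bounds all coordinates of all the $F_j$ on the cube. Define $G(x,u,e)=(x',u',e')$ by
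\begin{align*}
x'_i&=u\land\bigvee_j\bigl(\widehat F_j(\bar x,u)_i-K\delta_j\bigr)^+,\\
u'&=(u-e)^+,\\
e'&=u\land(e+\delta).
\end{align*}
All coordinates of $G(x,u,e)$ lie in $[0,u]$. By the choice of $K$, if $\bar x\in uZ_j$ then $x'=\widehat F_j(\bar x,u)$.

\begin{lemma}\label{lift}
If $\Mcal$ is mortal, then every orbit of $G$ reaches $0$. Otherwise, some orbit has $u=1$ forever.
\end{lemma}
\begin{proof}
An infinite orbit $(x_t)$ of the box map gives the orbit $(x_t,1,0)$ of $G$. Conversely, let $(x_t,u_t,e_t)$ be an orbit that never reaches $0$. Then $u_t>0$ for every $t$, and hence $u_{t+1}=u_t-e_t$. In particular $e_{t+1}<u_{t+1}\le u_t$, so that $e_{t+1}$ is the sum of $e_t$ and of the value of $\delta$ at time $t$. The sequence $(e_t)$ is thus nondecreasing, and its sum is at most $u_0$. It follows that $e$ and $\delta$ vanish along the orbit, and that $u$ is constant. Therefore $(\bar x_t/u_0)$ is an infinite orbit of the box map.
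\end{proof}

Next we decompose $G$ into layers. Since $\alpha\lor\beta=\alpha+(\beta-\alpha)^+$ and $\alpha\land\beta=\alpha-(\alpha-\beta)^+$, the map $G$ is evaluated by a sequence of rational linear combinations and positive parts, whose length does not depend on $\Mcal$. Store each intermediate value $g$ as the pair $g^+,(-g)^+$. A map of the form $v\mapsto(Bv)^+$ can copy the nonnegative numbers stored so far and append the pair for the next value; a last such map selects the outputs. Padding with zeros, we obtain integers $p$ and $h\ge3$, independent of $\Mcal$, and rational $p\times p$ matrices $B_1,\ldots,B_h$ with the following property. The maps $v\mapsto(B_jv)^+$, applied in order, send $(v,v')\in\Rbb_+^{r+2}\times\Rbb_+^{p-r-2}$ to $(G(v),0)$. Up to a positive factor, each layer is a substitution of product logic with one implication per variable.

From now on $\varphi$ denotes either of the functions $z^+$ and $1\land z^+$. We shall evaluate the implications one at a time, which leads to recurrences with periodic coefficients.

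\begin{definition}
A \newword{circuit} of size $m$ is a rational array $W=(w_{kl})_{k,l\in\Zbb}$ such that $w_{k+m,l+m}=w_{kl}$, and $w_{kl}=0$ unless $0<k-l<m/2$. A \newword{run} of $W$ is a sequence $(z_k)$ that satisfies
$$
z_k=\varphi\Bigl(\sum_lw_{kl}z_l\Bigr)
$$
for all sufficiently large $k$. The \newword{mirror} of $W$ is the circuit $W^*$ given by $w^*_{kl}=w_{-l,-k}$.
\end{definition}

The construction in the next section cannot distinguish a circuit from its mirror, so we have to control both.

\begin{proposition}\label{circuits}
There is $m$ such that, for either choice of $\varphi$, one can compute from $\Mcal$ a circuit $W$ of size $m$ satisfying:
\begin{enumerate}
\item every run of $W^*$ is eventually zero;
\item if $\Mcal$ is mortal, every run of $W$ is eventually zero;
\item if $\Mcal$ is immortal, some run of $W$ does not converge to $0$.
\end{enumerate}
For $\varphi(z)=z^+$ we can take $W$ with integer entries, and the run in \textup{(3)} unbounded.
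\end{proposition}
\begin{proof}
We begin by rescaling the layers. If $\varphi(z)=z^+$, multiply every $B_j$ by a common denominator $J\ge2$; this replaces $G$ by $J^hG$. If $\varphi(z)=1\land z^+$, multiply $B_1,\ldots,B_{h-1}$ by a rational $\theta>0$ so small that their operator norms become at most $1$, and multiply $B_h$ by $\theta^{1-h}$. This leaves $G$ unchanged. Since $G$ maps the unit cube to itself, no value above $1$ is then produced from an input in $\oi^p$, and truncation at $1$ has no effect.

Put $m=(h+2)p$, and cut the sequence $(z_k)$ into consecutive vectors of length $p$. Let $v^0,\ldots,v^{h+1}$ be the vectors in one period, and $v^{h+2}$ the first vector of the next. We define $W$ by the equations
\begin{align*}
v^j&=\varphi(B_jv^{j-1})\qquad(1\le j\le h),\\
v^{h+1}&=\varphi(-v^h),\\
v^{h+2}&=\varphi(v^h+v^{h+1}).
\end{align*}
A nonzero $w_{kl}$ has $0<k-l\le2p<m/2$, as required. In a run we eventually have $v^{h+1}=0$ and $v^{h+2}=v^h$. Each period therefore applies $J^hG$ or $G$ once, and every orbit of this map (starting in the cube, in the saturated case) occurs in some run. Lemma~\ref{lift} and homogeneity give (2), (3) and the last statement.

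The mirror visits the vectors in the opposite order, with transposed weights. Its equations are
\begin{align*}
v^{h+1}&=\varphi(v^{h+2}),\\
v^h&=\varphi(v^{h+2}-v^{h+1}),\\
v^{j-1}&=\varphi(B_j^{\mathsf T}v^j)\qquad(h\ge j\ge1).
\end{align*}
Since $\varphi$ is the identity on its range, we eventually have $v^{h+1}=v^{h+2}$. Then $v^h=0$, and all vectors computed afterwards vanish. This proves (1).
\end{proof}

\section{Substitutions with one implication}

It remains to make the periodic coefficients constant. Passing the units of a network one after the other through a delay line is a known device. In~\cite{SHG} the line feeds a whole multilayer network, while in~\cite{Stelzer} it feeds a single neuron whose weights are modulated from outside. Here we have one neuron and constant weights, so the recurrence must find its own phase, from any initial condition.

Given $m$, put $P=7^m$ and $n=3P$. Define an increasing sequence $(d_k)_{k\in\Zbb}$ by
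$$
d_k=7^k\quad(0\le k<m),\qquad d_{k+m}=d_k+P.
$$
Let $D=\{d_k:k\in\Zbb\}$. A \newword{frame} is a set of the form $\tau+D$ or $\tau-D$, with $\tau\in\Zbb$.

\begin{theorem}\label{folding}
From a circuit $W$ of size $m$ one can compute $a\in\Qbb^n$, with integer entries if $W$ has integer entries, such that the solutions of
\begin{equation}\tag{R$_\varphi$}
y_t=\varphi(a_1y_{t-1}+\cdots+a_ny_{t-n})
\end{equation}
have the following properties, for either choice of $\varphi$.
\begin{enumerate}
\item Let $y$ be a solution such that $2^ty_t$ is unbounded. Then $y$ eventually vanishes outside some frame, and its values on that frame, listed in order, form a run of $W$ or of $W^*$.
\item Let $z$ be a run of $W$. Then the sequence given by $y_{d_k}=z_k$, and $y_t=0$ for $t\notin D$, satisfies \textup{(R$_\varphi$)} for all sufficiently large $t$.
\end{enumerate}
\end{theorem}

We prove the theorem through two lemmas. Call two integers \newword{compatible} if their difference lies in $D-D$; any two elements of a frame are compatible. A \newword{triple} is a set of three integers that are pairwise incongruent modulo $P$. As usual with sets having distinct sums, a few differences determine the whole set.

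\begin{lemma}\label{frames}
\begin{itemize}
\item[(a)] If $d_k-d_l$ is not a multiple of $P$, then it determines $(k,l)$ up to adding a multiple of $(m,m)$.
\item[(b)] A triple of pairwise compatible integers is contained in a frame.
\item[(c)] If a frame contains a triple, then it contains every integer compatible with all three elements of the triple.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\chi:\Zbb^m\to\Zbb/P\Zbb$ send the basis vector $e_i$ to $d_i$, for $0\le i<m$. The first nonzero entry of a vector in the kernel is divisible by $7$. Hence the kernel contains no nonzero vector of $\ell^1$ norm at most $6$. Call \newword{roots} the vectors $e_i-e_j$ with $i\ne j$. Two incongruent integers are compatible iff their difference is, modulo $P$, the image of a root. Distinct roots have distinct images, and (a) follows.

For (b), let $s_0,s_1,s_2$ be the triple, with $s_1-s_0\equiv\chi(e_i-e_j)$ and $s_2-s_0\equiv\chi(e_k-e_l)$. The vector $(e_i-e_j)-(e_k-e_l)$ has the same image as some root, and is therefore equal to that root. This forces $j=l$ or $i=k$. The triple lies in $(s_0-d_j)+D$ in the first case, and in $(s_0+d_i)-D$ in the second.

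For (c), we may translate and reflect so that the frame is $D$. Let the triple be congruent to $d_i,d_j,d_k$, and suppose that $t\notin D$ is compatible with its elements. Then $t\equiv\chi(e_i+e_\mu-e_\nu)$ with $\mu\ne\nu$, and $\nu\ne i$ because $t\notin D$. As above, $e_i+e_\mu-e_\nu-e_j$ must be a root. The only possible cancellation in this vector is $\mu=j$. In the same way $\mu=k$, a contradiction.
\end{proof}

We now define the coefficients. For $1\le i\le n$, set
$$
a_i=\begin{cases}
w_{kl}, & \text{if $i=d_k-d_l$;}\\
-M, & \text{if $i\notin D-D$.}
\end{cases}
$$
Here $M=C(2C)^{2n}$, where $C\ge2$ is an integer that bounds the sum of the positive coefficients assigned by the first clause. The definition is unambiguous by Lemma~\ref{frames}(a), and because $w_{kl}=0$ whenever $d_k-d_l\ge P$. Note that $M\ge C^3$.

If $a_i>0$, then $i<P$. Moreover $a_{P-i}=0$: indeed $i=d_k-d_l$ with $0<k-l<m/2$, so that $P-i=d_{l+m}-d_k$ and $l+m-k>m/2$. Consequently:
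\begin{itemize}
\item[$(*)$] if $a_{s_0-s_1}>0$ and $a_{s_1-s_2}>0$, then $\{s_0,s_1,s_2\}$ is a triple.
\end{itemize}

Let $y$ be a nonnegative sequence, and $t$ a time at which (R$_\varphi$) holds and $y_t>0$. Among the times $s$ with $a_{t-s}>0$, choose one at which $y_s$ is largest; we call it the \newword{cause} of $t$, and denote it by $\kappa(t)$. The positive terms in (R$_\varphi$) add up to at most $Cy_{\kappa(t)}$. Therefore
\begin{equation}\label{cause}
t-P<\kappa(t)<t\quad\text{and}\quad y_{\kappa(t)}\ge y_t/C>0.
\end{equation}
Since the whole sum in (R$_\varphi$) is positive, we also have:
\begin{itemize}
\item[$(**)$] if $t-n\le s<t$ and $My_s\ge Cy_{\kappa(t)}$, then $s$ is compatible with $t$.
\end{itemize}

\begin{lemma}\label{locking}
If $y$ solves \textup{(R$_\varphi$)} and $2^ty_t$ is unbounded, then $y$ eventually vanishes outside some frame.
\end{lemma}
\begin{proof}
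Dropping the initial values, we may assume that $y_t\ge0$ for $t\ge0$, and that (R$_\varphi$) holds for $t\ge n$. Call $t$ \newword{active} if $y_t>0$.

\smallskip
\noindent\emph{Claim.} Every active $t\ge2n$ is compatible with $\kappa(t)$, $\kappa^2(t)$ and $\kappa^3(t)$.

\smallskip
Indeed, by \eqref{cause} these three times lie in $(t-n,t)$, and the value of $y$ at each of them is at least $y_{\kappa(t)}/C^2$. Since $M\ge C^3$, the claim follows from $(**)$.

By hypothesis there is an active $T\ge5n$ such that $2^sy_s\le2^Ty_T$ for all $s\le T$. Consider the chain of the times $T_j=\kappa^j(T)$ that lie in $[T-2n,T]$. By $(*)$, any three consecutive terms form a triple. By the Claim, any four consecutive terms are pairwise compatible. Lemma~\ref{frames}(b) provides a frame $E$ containing $T_0,T_1,T_2$, and repeated use of Lemma~\ref{frames}(c) shows that $E$ contains the whole chain. The indices in the chain satisfy $j\le2n$, so \eqref{cause} gives
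$$
y_{T_j}\ge C^{-2n}y_T.
$$

Let $t\in(T-n,T]$ be active, and let $T_j$ be the first term of the chain which is smaller than $t$. The gaps in the chain are smaller than $P$, so $T_j,T_{j+1},T_{j+2}$ all lie in $(t-n,t)$. Since $\kappa(t)\ge T-2n$, the choice of $T$ gives $y_{\kappa(t)}\le2^{2n}y_T$. Thus each of these three terms $s$ satisfies
$$
My_s\ge C\,2^{2n}y_T\ge Cy_{\kappa(t)}.
$$
By $(**)$ they are all compatible with $t$, and $t\in E$ by Lemma~\ref{frames}(c).

We conclude by induction that every active $t>T$ is in $E$ as well. The times $\kappa(t),\kappa^2(t),\kappa^3(t)$ are active and lie in $(T-n,t)$, so they belong to $E$. They form a triple by $(*)$, and are compatible with $t$ by the Claim. Hence $t\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{folding}]
(1) Let $E$ be the frame given by Lemma~\ref{locking}. For large $t\in E$ only times in $E$ contribute to (R$_\varphi$), and their coefficients are given by the first clause in the definition of $a$. If $E=\tau+D$, put $z_k=y_{\tau+d_k}$; the coefficient of $z_l$ in the equation for $z_k$ is then $w_{kl}$. If $E=\tau-D$, put $z_k=y_{\tau-d_{-k}}$; the delay between $z_l$ and $z_k$ is $d_{-l}-d_{-k}$, and the coefficient is $w^*_{kl}$. All nonzero weights correspond to delays smaller than $P$, so none is lost. Therefore $z$ is a run of $W$ or of $W^*$.

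(2) The same computation shows that (R$_\varphi$) holds at all large $t\in D$. For large $t\notin D$ we must check that $\sum_ia_iy_{t-i}\le0$. This is clear if the sum has no positive term. Otherwise, among the times $s$ with $a_{t-s}>0$, take one at which $y_s$ is largest. Then $y_s>0$, so $s\in D$. Since (R$_\varphi$) holds on $D$, the causes $\kappa(s)$ and $\kappa^2(s)$ are defined and lie in $D$. By $(*)$ and \eqref{cause}, the times $s,\kappa(s),\kappa^2(s)$ form a triple in $(t-n,t)$, on which $y$ is at least $y_s/C^2$. By Lemma~\ref{frames}(c), one of them is incompatible with $t$. Hence
$$
\sum_ia_iy_{t-i}\le Cy_s-My_s/C^2\le0,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(2)} and \textup{(3)}]
Apply Theorem~\ref{folding} to the circuit of Proposition~\ref{circuits}. The order $n=3\cdot7^m$ does not depend on $\Mcal$, and the coefficients are integers when $\varphi(z)=z^+$.

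If $\Mcal$ is mortal, then all runs of $W$ and of $W^*$ are eventually zero. A solution with $2^ty_t$ unbounded would then be eventually zero by Theorem~\ref{folding}(1), which is absurd. So all solutions converge to $0$. If $\Mcal$ is immortal, Theorem~\ref{folding}(2) gives, after a shift of time, a solution that does not converge to $0$. By (F1) both problems are $\Sigma^0_1$-hard, and Proposition~\ref{upper} supplies the upper bound in (2).
\end{proof}

\begin{remark}\label{final}
\begin{enumerate}
\item Theorem~\ref{main} is unchanged if stability is taken to include Lyapunov stability. For continuous bimodal systems this is Proposition~\ref{upper}. For general ones Lyapunov stability is an arithmetical condition, and the systems of Section~\ref{discontinuous} always satisfy it, by Lemma~\ref{code} and the bound $\norm{H(v)}\le\norm{v}$. Finally, the circuit built for $1\land z^+$ satisfies Proposition~\ref{circuits}(1) and (2) for $z^+$ too. When $\Mcal$ is mortal, the saturated recurrence thus agrees near $0$ with an exponentially stable one.
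\item Our integer recurrences are either exponentially stable or have an unbounded solution. Boundedness of all solutions of (R) is therefore undecidable as well.
\item For $n\ge n_0$ there is no analogue of the Schur--Cohn criterion for (R): no finite boolean combination of polynomial inequalities over $\Qbb$ describes the stable coefficient vectors. Nor is there a computable function of $a$ that bounds, for stable $a$, the least $k$ in Proposition~\ref{upper}(iii).
\item The value of $n_0$ given by the proof is very large. Our arguments say nothing about small dimensions, or about bimodal systems in continuous time.
\end{enumerate}
\end{remark}

\end{document}
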